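\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\zp}{\boldsymbol{.}}
\newcommand{\linf}{{}^{\infty}}
\newcommand{\define}[1]{\textbf{#1}}

\title[A short proof for indistinguishable asymptotic pairs]
{A short proof of the characterization of indistinguishable asymptotic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, Labb\'e and Starosta showed that every non-trivial indistinguishable
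asymptotic pair of biinfinite sequences comes, through a substitution and a
shift, from a pair of characteristic Sturmian sequences or from a limit of such
pairs. We give short self-contained proofs of their three main theorems. When
the two sequences differ at two adjacent positions, a lexicographic comparison
yields a subadditivity inequality from which the slope is read off. The
recurrent case on an arbitrary alphabet reduces to this one by a single
derivation, with respect to a word given by the pigeonhole principle. No
structure theory of Sturmian or Christoffel words is used.
\end{abstract}

\maketitle

\section{Introduction}

For an irrational number $\alpha\in(0,1)$, the \define{lower} and \define{upper
characteristic Sturmian sequences} of slope $\alpha$ are the elements of
$\{0,1\}^\ZZ$ defined by
\[
  c_\alpha(i)=\lfloor (i+1)\alpha\rfloor-\lfloor i\alpha\rfloor
  \qquad\text{and}\qquad
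  c'_\alpha(i)=\lceil (i+1)\alpha\rceil-\lceil i\alpha\rceil .
\]
Let us call a pair of sequences $(x,y)$ a \define{flip} if $x_{-1}x_0=10$,
$y_{-1}y_0=01$ and $x_i=y_i$ for all other $i\in\ZZ$. Since
$\lceil i\alpha\rceil=\lfloor i\alpha\rfloor+1$ for $i\neq0$, the pair
$(c_\alpha,c'_\alpha)$ is a flip.

More generally, $x,y\in\Sigma^\ZZ$ form an \define{asymptotic pair} if their
\define{difference set} $F=\{i:x_i\neq y_i\}$ is finite. The pair is
\define{non-trivial} if $x\neq y$. It is \define{indistinguishable} if every
finite pattern has as many occurrences meeting $F$ in $x$ as it has in $y$.
This condition comes from the theory of Gibbs cocycles~\cite{BGMMT}. Barbieri,
Labb\'e and Starosta~\cite{BLS} determined all pairs satisfying it in the
following three theorems. In the statements, $\sigma$ is the shift, and a
sequence is \define{recurrent} if each of its factors occurs infinitely often
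(equivalently, if each occurs at least twice).

\begin{maintheorem}[\cite{BLS}]\label{thm:A}
Let $x,y\in\{0,1\}^\ZZ$ with $x$ recurrent. Then $(x,y)$ is an
indistinguishable flip if and only if $(x,y)=(c_\alpha,c'_\alpha)$ for some
irrational $\alpha\in(0,1)$.
\end{maintheorem}

Without recurrence, coordinatewise limits of these pairs appear as well.

\begin{maintheorem}[\cite{BLS}]\label{thm:B}
Let $x,y\in\{0,1\}^\ZZ$. Then $(x,y)$ is an indistinguishable flip if and only
if there are irrational numbers $\alpha_N\in(0,1)$ such that
$c_{\alpha_N}\to x$ and $c'_{\alpha_N}\to y$ as $N\to\infty$.
\end{maintheorem}

The third theorem allows any alphabet and any difference set.

\begin{maintheorem}[\cite{BLS}]\label{thm:C}
A non-trivial asymptotic pair $(x,y)$ over a finite alphabet $\Sigma$ is
indistinguishable if and only if there are a substitution
$\varphi\colon\{0,1\}\to\Sigma^+$ and an integer $m$ for which one of the
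following holds:
\begin{enumerate}
\item $x$ is recurrent and
$\{x,y\}=\{\sigma^m\varphi(\sigma c_\alpha),\,\sigma^m\varphi(\sigma c'_\alpha)\}$
for some irrational $\alpha\in(0,1)$;
\item $x$ is not recurrent and
$\{x,y\}=\{\sigma^m\varphi(\linf0\zp10^\infty),\,\sigma^m\varphi(\linf0\zp010^\infty)\}$.
\end{enumerate}
\end{maintheorem}

The proofs in~\cite{BLS} begin by showing that every factor has an occurrence
meeting $F$, which bounds the factor complexity. Theorem~\ref{thm:A} then rests
on the theorem of Morse, Hedlund and Coven that identifies aperiodic sequences
of complexity $n+1$ with codings of rotations~\cite{MH40,CH}.
Theorem~\ref{thm:B} also needs Pirillo's theorem~\cite{Pirillo} and a
description of the limits of $c_\alpha$ by Christoffel words.
Theorem~\ref{thm:C} needs a proof of uniform recurrence, followed by an
induction on derived sequences.

Several other works are close to these results. Barbieri and Labb\'e~\cite{BL}
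extend Theorem~\ref{thm:A} to uniformly recurrent configurations on $\ZZ^d$.
Labb\'e and Lapointe~\cite{LL} relate Theorem~\ref{thm:B} to the Markoff
property, using the classification of balanced sequences. B\'eaur, Gheeraert
and Hellouin de Menibus~\cite{BGH} describe all sequences in which every factor
has an occurrence meeting a fixed finite set, using the classification of
sequences of complexity at most $n+k$. A finite counterpart of
Theorem~\ref{thm:B} was found earlier by Karhum\"aki, Saarela and
Zamboni~\cite{KSZ}: two distinct words of length $2k$ in which every word of
length at most $k$ occurs equally often are factors of one Sturmian word.

The proof given here uses none of these classifications, and reverses the order
of Theorems~\ref{thm:A} and~\ref{thm:B}. Its main observation is that replacing
$10$ by $01$ in a word preserves the sum of the letters and decreases the word
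lexicographically. For an indistinguishable flip, this forces the sums
$b_n=x_0+\dots+x_{n-1}$ to satisfy
\[
  b_m+b_n\leq b_{m+n}\leq b_m+b_n+1 .
\]
The slopes $\alpha_N$ come directly from these inequalities, whether or not $x$
is recurrent (Proposition~\ref{prop:slope}). Theorem~\ref{thm:A} follows by
excluding a rational limit slope. For Theorem~\ref{thm:C}, we cut $x$ and $y$
at the occurrences of a word that meets an interval containing $F$ at most
once. This produces a flip in one step, so neither the induction nor uniform
recurrence is needed. We rely on only two classical facts: the orbits of an
irrational rotation are dense, and a non-periodic sequence has at least $n+1$
factors of length $n$.

Some ingredients are borrowed. It is known that lexicographically consecutive
conjugates of a Christoffel word, or factors of a Sturmian word, differ by an
exchange of $01$ and $10$ or in their last letter~\cite{BR,PR,LL}. We use such
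exchanges in the opposite direction, to obtain the slope. The passage from the
inequalities above to $b_n=\lfloor n\alpha\rfloor$ on initial segments is due
to Graham, Lin and Lin~\cite{GLL}, and we reprove it by Fekete's argument.
Derived sequences are due to Durand~\cite{Durand}, and the idea of using them
to reduce Theorem~\ref{thm:C} to Theorem~\ref{thm:A} is from~\cite{BLS}.
Desubstitution in a single step is familiar for quasi-Sturmian
words~\cite{Cassaigne,BGH}. Lemmas~\ref{lem:equiv}, \ref{lem:dichotomy}
and~\ref{lem:subst} and Propositions~\ref{prop:sturmian}
and~\ref{prop:same-orbit} have counterparts in~\cite{BLS} and are proved again
below. The proof of Proposition~\ref{prop:sturmian} is a shortened form of the
one given there.

Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:flips}, and
Theorem~\ref{thm:C} in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

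Let $\NN=\{0,1,2,\dots\}$. Intervals of positions are intervals of integers.
Alphabets may be finite or countable, and $\Sigma^+$ is the set of nonempty
words over $\Sigma$. For $x\in\Sigma^\ZZ$ we put $(\sigma x)_i=x_{i+1}$ and
$x[i,j)=x_i\cdots x_{j-1}$. The set of \define{occurrences} of a word $w$ is
$\occ_w(x)=\{i:x[i,i+|w|)=w\}$, and $w$ is a \define{factor} of $x$ if this set
is nonempty. A \define{substitution} $\varphi\colon\Gamma\to\Sigma^+$ acts on
words by concatenation and on sequences by
\[
  \varphi(x)=\cdots\varphi(x_{-2})\varphi(x_{-1})\zp\varphi(x_0)\varphi(x_1)\cdots,
\]
where the dot precedes position $0$. We write $\linf w$ and $w^\infty$ for the
infinite repetitions of $w$ to the left and to the right.

\subsection{Equivalent forms of indistinguishability}

A function $f\colon\Sigma^\ZZ\to\ZZ$ is \define{local} if it depends on
finitely many coordinates. For an asymptotic pair $(x,y)$, the sum
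\[
  \Delta_f(x,y)=\sum_{i\in\ZZ}\bigl(f(\sigma^iy)-f(\sigma^ix)\bigr)
\]
then has finitely many nonzero terms. A \define{pattern} is a map
$p\colon S\to\Sigma$ with $S\subset\ZZ$ finite, and a word $w$ is a pattern
with $S=[0,|w|)$. We write $\Delta_p$ for $\Delta_f$ when $f$ is the indicator
function of $\{z:z|_S=p\}$. Indistinguishability means that $\Delta_p(x,y)=0$
for every pattern $p$.

\begin{lemma}\label{lem:equiv}
Let $I$ be a nonempty finite interval containing the difference set of $(x,y)$.
The following are equivalent:
\begin{enumerate}
\item $(x,y)$ is indistinguishable;
\item $\Delta_w(x,y)=0$ for every $w\in\Sigma^+$;
\item for every $n\geq1$, the two lists of words $x[i,i+n)$ and $y[i,i+n)$,
indexed by the $i$ such that $[i,i+n)$ meets $I$, are equal up to order;
\item $\Delta_f(x,y)=0$ for every local function $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (4) implies (1) and (1) implies (2). For $|w|=n$, the number
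$\Delta_w(x,y)$ is the multiplicity of $w$ in the second list minus its
multiplicity in the first, so (2) implies (3). If $f$ is a function of the word
read on a fixed interval of length $n$, then $\Delta_f(x,y)$ is the sum of that
function over the second list minus its sum over the first, so (3) implies (4).
\end{proof}

By (3), the two members of an indistinguishable pair have the same factors.
Moreover, the pair stays indistinguishable if we exchange its members, shift
both, or reverse both.

\subsection{A dichotomy}

The next lemma is needed only for Theorem~\ref{thm:C}.

\begin{lemma}\label{lem:dichotomy}
Let $(x,y)$ be an indistinguishable asymptotic pair. If $x$ is not a shift of
$y$, then $\occ_w(x)$ is unbounded above and below for every factor $w$ of $x$.
\end{lemma}

\begin{proof}
Let $I=[-K,K]$ contain the difference set. By Lemma~\ref{lem:equiv}(3), for
every $N\geq0$ there is an integer $t_N$ such that
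\[
  |t_N|\leq N+K\qquad\text{and}\qquad x_i=y_{i+t_N}\quad\text{for }|i|\leq N .
\]
No value $t$ is taken by infinitely many $t_N$, since otherwise $x=\sigma^ty$.
Reversing both sequences if necessary, we may assume that $t_N\to+\infty$ along
a subsequence, to which we restrict $N$.

Let $i\in\occ_w(x)$. For large $N$, the word $w$ occurs at $i+t_N>K$ in $y$,
hence also in $x$. Thus $\occ_w(x)$ is unbounded above. Now fix an occurrence
$j>K$ of $w$ in $y$. Since $t_N-N\leq K$, the interval $[j,j+|w|)$ lies in
$[t_N-N,t_N+N]$ for large $N$. Hence $w$ occurs in $x$ at $j-t_N$, which tends
to $-\infty$.
\end{proof}

\section{Flips, characteristic Sturmian sequences and their limits}
\label{sec:flips}

In this section we prove Theorem~\ref{thm:B} and deduce Theorem~\ref{thm:A}
from it.

\subsection{From a slope to an indistinguishable flip}

\begin{proposition}\label{prop:sturmian}
For every irrational $\alpha\in(0,1)$, the flip $(c_\alpha,c'_\alpha)$ is
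indistinguishable and $c_\alpha$ is recurrent.
\end{proposition}

\begin{proof}
Fix $n\geq1$. For $\rho\in\RR/\ZZ$, let $W(\rho)$ be the word with letters
$\lfloor\rho+(j+1)\alpha\rfloor-\lfloor\rho+j\alpha\rfloor$, $0\leq j<n$. For
every $i\in\ZZ$ and all small enough $\varepsilon>0$,
\[
  c_\alpha[i,i+n)=W(i\alpha)=W(i\alpha+\varepsilon)
  \qquad\text{and}\qquad
  c'_\alpha[i,i+n)=W(i\alpha-\varepsilon).
\]
The points $i\alpha$ with $-n\leq i\leq0$ cut the circle into $n+1$ open arcs,
and $W$ is constant on each. Every arc starts at one of these points and ends
at one. So both lists in Lemma~\ref{lem:equiv}(3), for $I=\{-1,0\}$, consist of
the values of $W$ on the $n+1$ arcs, and the pair is indistinguishable.
Finally, each factor $c_\alpha[i,i+n)$ is the value of $W$ on some open arc,
and this arc contains $k\alpha$ for infinitely many $k$. Hence $c_\alpha$ is
recurrent.
\end{proof}

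\subsection{From an indistinguishable flip to a slope}

The following proposition is the heart of the paper. We allow letters in $\NN$,
which does not change the proof and will be useful in
Section~\ref{sec:general}. The \define{weight} of a word is the sum of its
letters.

\begin{proposition}\label{prop:slope}
Let $x,y\in\NN^\ZZ$ form an indistinguishable flip. For every $N\geq1$ there is
an irrational $\alpha\in(0,1)$ such that $x=c_\alpha$ and $y=c'_\alpha$ on
$[-N,N)$. In particular, $x,y\in\{0,1\}^\ZZ$.
\end{proposition}

\begin{proof}
Let $a_n$ and $b_n$ be the weights of $x[-n,0)$ and $x[0,n)$. Fix $n\geq1$ and
put
\[
  u_i=x[i,i+n),\qquad v_i=y[i,i+n)\qquad(-n\leq i\leq0).
\]
By Lemma~\ref{lem:equiv}, the lists $(u_i)$ and $(v_i)$ are equal up to order.
For $-n<i<0$, the word $v_i$ is obtained from $u_i$ by replacing one factor
$10$ by $01$, so it has the same weight and is lexicographically smaller. The
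remaining words $u_{-n},u_0$ have weights $a_n,b_n$, while $v_{-n},v_0$ have
weights $a_n-1,b_n+1$. These two pairs of weights must agree up to order, so
\begin{equation}\label{eq:ab}
  a_n=b_n+1 .
\end{equation}

We claim that every $u_i$ has weight $a_n$ or $b_n$. Otherwise, let $u_i$ be
the lexicographically largest exception, and choose $j$ with $v_j=u_i$.
By~\eqref{eq:ab}, the words $v_{-n}$ and $v_0$ have weights $b_n$ and $a_n$, so
$-n<j<0$. Then $u_j$ has the same weight as $v_j=u_i$ and is larger, a
contradiction.

For $m,n\geq1$, the claim at length $m+n$, applied to the word $x[-m,n)$, gives
$b_{m+n}\leq a_m+b_n\leq a_{m+n}$. By~\eqref{eq:ab}, this says that
\[
  a_{m+n}\leq a_m+a_n\qquad\text{and}\qquad b_m+b_n\leq b_{m+n}.
\]
Hence $mb_n\leq b_{mn}<a_{mn}\leq na_m$, that is, $b_n/n<a_m/m$ for all
$m,n\geq1$. We can therefore choose an irrational $\alpha$ with
\[
  \max_{1\leq n\leq N}\frac{b_n}{n}<\alpha<\min_{1\leq n\leq N}\frac{a_n}{n}.
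\]
It lies in $(0,1)$ because $b_1=0$ and $a_1=1$. By~\eqref{eq:ab}, we have
$\lfloor n\alpha\rfloor=b_n$ and $\lfloor-n\alpha\rfloor=-a_n$ for
$1\leq n\leq N$. Taking consecutive differences gives $x=c_\alpha$ on $[-N,N)$.
Since $(x,y)$ and $(c_\alpha,c'_\alpha)$ are both flips, $y=c'_\alpha$ there as
well.
\end{proof}

For example, let $x=\cdots0101\zp0010\cdots$ and $y=\cdots0100\zp1010\cdots$.
The two lists for $n=4$ are
\[
\begin{array}{c|c|ccc|c}
 i   & -4   & -3   & -2   & -1   & 0\\ \hline
 u_i & 0101 & 1010 & 0100 & 1001 & 0010\\
 v_i & 0100 & 1001 & 0010 & 0101 & 1010
\end{array}
\]
In the middle columns the word decreases. The largest word of each weight, here
$0100$ and $1010$, can thus appear in the bottom row only at one of its ends.
For $N=4$, the admissible slopes are the irrationals between $1/3$ and $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An indistinguishable flip is a limit of pairs $(c_{\alpha_N},c'_{\alpha_N})$ by
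Proposition~\ref{prop:slope}. Conversely, these pairs are indistinguishable
flips by Proposition~\ref{prop:sturmian}. A limit of flips is a flip. For
$I=\{-1,0\}$ and each fixed $n$, the condition in Lemma~\ref{lem:equiv}(3)
involves finitely many coordinates, so it also passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
One implication is Proposition~\ref{prop:sturmian}. For the other, take
$(\alpha_N)$ from Theorem~\ref{thm:B} and pass to a subsequence converging to
some $\alpha\in[0,1]$. If $\alpha$ is irrational, then
$\lfloor i\alpha_N\rfloor\to\lfloor i\alpha\rfloor$ and
$\lceil i\alpha_N\rceil\to\lceil i\alpha\rceil$ for every $i$, so
$(x,y)=(c_\alpha,c'_\alpha)$.

Suppose that $\alpha=p/q$ with integers $p\geq0$ and $q\geq1$, and put
$\varepsilon_N=\alpha_N-\alpha\neq0$. For fixed $i$ and large $N$, the weight
of $x[i,i+q)$ is
\[
  \lfloor(i+q)\alpha_N\rfloor-\lfloor i\alpha_N\rfloor
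  =p+\lfloor i\alpha+(i+q)\varepsilon_N\rfloor-\lfloor i\alpha+i\varepsilon_N\rfloor .
\]
If $i\notin[-q,0]$, then $(i+q)\varepsilon_N$ and $i\varepsilon_N$ have the
same sign and tend to $0$, so this weight is $p$. But $x[-q,0)$ and $x[0,q)$
have different weights by~\eqref{eq:ab}. One of these two words therefore
occurs only finitely often in $x$, which contradicts recurrence.
\end{proof}

\section{Arbitrary alphabets and difference sets}\label{sec:general}

We now prove Theorem~\ref{thm:C}. Throughout this section, $\Sigma$ is finite.

\subsection{Images under substitutions}

\begin{lemma}\label{lem:subst}
Let $x,y\in\{0,1\}^\ZZ$ form an indistinguishable asymptotic pair whose
difference set lies in $\NN$ or in $\ZZ\setminus\NN$. For every substitution
$\varphi\colon\{0,1\}\to\Sigma^+$, the pair $(\varphi(x),\varphi(y))$ is
asymptotic and indistinguishable.
\end{lemma}

\begin{proof}
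Let $N$ be large. The words $x[-N,0)$ and $y[-N,0)$ have the same letters up to
order, and so do $x[0,N)$ and $y[0,N)$: on one side the words are equal, and on
the other we use Lemma~\ref{lem:equiv}(3) with $n=1$. So the images of the
first two words have a common length $A_N$, those of the last two have a common
length $B_N$, and $\varphi(x)$ and $\varphi(y)$ agree outside $[-A_N,B_N)$.

Given $w\in\Sigma^+$, let $g(z)$ be the number of elements of
$\occ_w(\varphi(z))$ in $[0,|\varphi(z_0)|)$. It depends only on $z[0,|w|)$.
For $z\in\{x,y\}$, the sum $\sum_{-N\leq i<N}g(\sigma^iz)$ counts the elements
of $\occ_w(\varphi(z))$ in $[-A_N,B_N)$. Letting $N\to\infty$ gives
$\Delta_w(\varphi(x),\varphi(y))=\Delta_g(x,y)=0$, and Lemma~\ref{lem:equiv}
concludes.
\end{proof}

\subsection{Pairs in a single orbit}

\begin{proposition}\label{prop:same-orbit}
Let $x,y\in\Sigma^\ZZ$ form a non-trivial indistinguishable asymptotic pair. If
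$x$ is a shift of $y$, then case \textup{(2)} of Theorem~\ref{thm:C} holds.
\end{proposition}

\begin{proof}
Exchanging $x$ and $y$ if necessary, write $x=\sigma^sy$ with $s>0$. The
difference set $F=\{i:y_i\neq y_{i+s}\}$ is finite and nonempty. For $i\in F$,
the factor $y[i,i+s+1)$ can occur in $y$ only at positions in $F$. So neither
$y$ nor $x$ is recurrent.

Choose $m$ with $F\subset[-m+s,m)$ and let $w=y[-m,-m+s)$. Since
$\occ_w(x)=\occ_w(y)-s$, the sum defining $\Delta_w(x,y)$, which may be
restricted to $-m\leq i<m$, telescopes:
\[
  0=\Delta_w(x,y)
   =\#\bigl(\occ_w(y)\cap[-m,-m+s)\bigr)-\#\bigl(\occ_w(y)\cap[m,m+s)\bigr).
\]
The first term is positive, so $w$ occurs in $y$ at some $j\geq m$. Let $t$ be
the nonempty word $y[-m+s,j)$. As $y_i=y_{i+s}$ for $i\notin F$, we get
\[
  \sigma^{-m}y=\linf w\zp wtw^\infty
  \qquad\text{and}\qquad
  \sigma^{-m}x=\linf w\zp tw^\infty .
\]
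It remains to set $\varphi(0)=w$ and $\varphi(1)=t$.
\end{proof}

\subsection{Pairs in distinct orbits}

Recall that a non-periodic sequence in $\Sigma^\ZZ$ has at least $n+1$ factors
of each length $n$~\cite{MH38}. Indeed, otherwise it has equally many factors
of lengths $\ell$ and $\ell+1$ for some $\ell\geq0$. Each factor of length
$\ell$ then extends in only one way on either side, and two occurrences of the
same such factor give a period.

\begin{proposition}\label{prop:distinct-orbits}
Let $x,y\in\Sigma^\ZZ$ form an indistinguishable asymptotic pair. If $x$ is not
a shift of $y$, then case \textup{(1)} of Theorem~\ref{thm:C} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dichotomy}, $x$ is recurrent. It is not periodic: otherwise
$y$, having the same factors, would have the same period and, being asymptotic
to $x$, would equal $x$.

\emph{Choosing where to cut.}
Let $[-K,K]$, with $K\geq1$, contain the difference set, and put $n=2K$. The
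intervals of length $n$ that meet $[-K,K]$ are those starting in
$J=[-K-n+1,K]$. Since $\#J=2n$ and $x$ has more than $n$ factors of length $n$,
one of these factors, say $w$, occurs in $x$ at no more than one position of
$J$.

The sets $\occ_w(x)$ and $\occ_w(y)$ agree outside $J$ and have the same number
of elements in $J$, namely zero or one. By Lemma~\ref{lem:dichotomy} they are
unbounded above and below. List them increasingly as $(i_k)_{k\in\ZZ}$ and
$(j_k)_{k\in\ZZ}$, where $i_0$ and $j_0$ are their first elements that are at
least $\min J$. Then
\begin{equation}\label{eq:cuts}
  i_k=j_k\quad\text{for }k\neq0,\qquad i_{-1}<-K,\qquad i_1>K .
\end{equation}
Define the derived sequences $x'$ and $y'$ by $x'_k=x[i_k,i_{k+1})$ and
$y'_k=y[j_k,j_{k+1})$. Here the words that arise are regarded as the letters of
an at most countable alphabet $\Gamma$. Let $\varphi\colon\Gamma\to\Sigma^+$ be
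the inclusion. By~\eqref{eq:cuts}, $x'$ and $y'$ agree outside $\{-1,0\}$, and
\begin{equation}\label{eq:recover}
  x=\sigma^{-i_1}\varphi(\sigma x'),\qquad y=\sigma^{-i_1}\varphi(\sigma y').
\end{equation}

\emph{The derived pair is indistinguishable.}
Let $v$ be a nonempty factor of $x'$ or $y'$. Since we cut at all occurrences
of $w$, the occurrences of $w$ inside the word $\varphi(v)w$ are exactly the
numbers $|\varphi(u)|$, where $u$ ranges over the prefixes of $v$, including
the empty word and $v$ itself. So wherever $\varphi(v)w$ occurs in $x$ or $y$,
it starts at a cut and the next $|v|$ pieces spell $v$. Conversely, every piece
is followed by $w$. Thus
\[
  \occ_{\varphi(v)w}(x)=\{i_k:k\in\occ_v(x')\},\qquad
  \occ_{\varphi(v)w}(y)=\{j_k:k\in\occ_v(y')\}.
\]
It follows that $x'$ is recurrent. Counting occurrences in
$[i_{-N},i_N)=[j_{-N},j_N)$ for large $N$ also gives
$\Delta_v(x',y')=\Delta_{\varphi(v)w}(x,y)=0$. For a word $v$ that occurs in
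neither sequence, $\Delta_v(x',y')=0$ trivially. By Lemma~\ref{lem:equiv},
$(x',y')$ is indistinguishable.

\emph{The derived pair is a flip.}
The words $x'_{-1}x'_0$ and $y'_{-1}y'_0$ have the same letters up to order,
and they are different by~\eqref{eq:recover}. We may therefore identify
$\Gamma$ with a subset of $\NN$ in such a way that they read $10$ and $01$.
Proposition~\ref{prop:slope} shows that $\Gamma=\{0,1\}$, and
Theorem~\ref{thm:A} gives $(x',y')=(c_\alpha,c'_\alpha)$ for some irrational
$\alpha\in(0,1)$. Now~\eqref{eq:recover} is the required representation, with
$m=-i_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $(x,y)$ is indistinguishable, then Proposition~\ref{prop:same-orbit} or
Proposition~\ref{prop:distinct-orbits} applies.

Conversely, $(\sigma c_\alpha,\sigma c'_\alpha)$ has difference set $\{-2,-1\}$
and is indistinguishable by Proposition~\ref{prop:sturmian}. The pair
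$(\linf0\zp10^\infty,\linf0\zp010^\infty)$ has difference set $I=\{0,1\}$. It
is indistinguishable because both lists in Lemma~\ref{lem:equiv}(3) consist of
the $n+1$ binary words of length $n$ and weight at most $1$. By
Lemma~\ref{lem:subst}, both pairs remain indistinguishable after applying
$\varphi$, and hence after applying $\sigma^m\varphi$.
\end{proof}

\end{document}
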